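\documentclass[twoside,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RE}{\mathbb R}
\newcommand{\CO}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\negl}{\OO(\rho^{-\infty})}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[Gaps of periodically curved waveguides]{The Bethe--Sommerfeld property for periodically curved waveguides of almost every width}
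\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Laplacian, with Dirichlet, Neumann or Robin boundary conditions, on a two dimensional waveguide of constant width with smooth periodic curvature. The one dimensional models of such a waveguide typically have infinitely many spectral gaps. We prove that the waveguide itself has only finitely many, for all widths outside a set of Hausdorff dimension zero. No smallness of the curvature, of the period or of the width is required. For every width the length of the gaps decays faster than any power of the energy. The same conclusions hold for periodic chains of the sharp bends used to approximate quantum graphs.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle confined to a thin tube is commonly described by an operator on a line or on a metric graph. A basic task of the theory of quantum waveguides is to decide which predictions of such a model are true for the tube.

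Near a fixed transverse energy, and for vanishing width, much is known. A smoothly bent Dirichlet strip with curvature $\ga$ is described by the operator $-d^2/dx^2-\ga^2/4$, see \cite{DE95}. If the bend shrinks to a vertex one obtains gluing conditions, which decouple the edges unless there is a threshold resonance \cite{ACF07,CE07,MV07,Gri08}. Cacciapuoti and Finco \cite{CF10} extended the analysis of a shrinking bend to Robin boundary conditions and to every transverse mode. They used the adiabatic separation of the modes, which requires the width to be much smaller than the length of the bend, and they singled out the case of comparable lengths as an open one.

In this paper we keep their geometry and their boundary conditions, make the curvature periodic, and examine the most characteristic prediction of a one dimensional periodic model: that there are, as a rule, infinitely many gaps in the spectrum. Yoshitomi \cite{Yos98} showed that the gaps of $-d^2/dx^2-\ga^2/4$ do open in the Dirichlet waveguide as its width tends to zero. For systems periodic in two or more directions, on the contrary, the Bethe--Sommerfeld conjecture asserts that the number of gaps is finite. A waveguide of fixed width lies between the two situations, and it is an open problem which behavior it has. Exner and Turek \cite[Section 1]{ET17} name the Laplacian in a periodically curved tube as a prominent case in which the conjecture is undecided.

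We answer this question in dimension two for almost every width. Given any smooth periodic curvature, and Dirichlet, Neumann or Robin conditions, \emph{the spectrum contains a half-line for all widths outside a set of Hausdorff dimension zero}. We do not prove that the exceptional set is empty. For every width we show that a gap at energy $E$ has length $\OO(E^{-\infty})$.

Let us recall what is known. For $-\Delta+V$ in the plane the conjecture was proved in \cite{Skr79,DT82}, and for smooth potentials in all dimensions by Parnovski \cite{Par08}. Parnovski and Sobolev \cite{PS10} allowed periodic perturbations of any order strictly lower than that of the operator. The results closest to ours are those of Beeken \cite{Bee02} and Borisov \cite{Bor19}. They prove finiteness for bounded periodic perturbations of the Dirichlet Laplacian in a \emph{straight} strip, when the ratio of the period to the width is below an explicit small constant. In the opposite direction, infinitely many gaps can occur in elastic waveguides \cite{NT16} and in planar electromagnetic media \cite{AGQ26}. We know of no finiteness result for a strip with non-constant curvature.

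The positive results just quoted compare the Floquet eigenvalues with those of an operator with constant coefficients. This is not possible here. The curvature enters the principal symbol, and nothing prevents the billiard flow from being chaotic in most of the phase space. Moreover there is only one quasimomentum, so that a quasimode, however accurate, does not exclude a small gap.

What we use instead is that a billiard trajectory in a strip of constant width never turns back. This property is known in the physics literature \cite{HP04}, and Gutkin \cite{Gut07} gave heuristic and numerical evidence that it produces almost degenerate pairs of eigenvalues in billiards of constant width. We prove a quantum version of it, and deduce that a gap forces two coincidences between waves traveling in opposite directions. One involves a single slow wave and the other a large family of fast waves. Slow and fast waves react differently to a change of the width, so the two coincidences can rarely hold together. The idea of exploiting such a difference in a one parameter family of domains comes from the work of Hassell \cite{Has10} on the stadium billiard.

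In section \ref{sec:model} we define the operators. The main theorems are stated in section \ref{sec:main} and proved in section \ref{sec:proof}. In section \ref{sec:chain} we apply them to periodic chains of the bends studied in \cite{CF10}, including bends whose length is comparable with the width. Section \ref{sec:concl} contains some final remarks. The slow wave is constructed in appendix \ref{app}.

\section{The model}\label{sec:model}

Let $\Gamma$ be a planar curve, parameterized by the arc length $x$, whose signed curvature $\ga\in C^\infty(\RE)$ has period $L$. Put $d_*:=1/\sup|\ga|$. For $0<d<d_*$ we denote by $\Omega_d$ the manifold $\RE\times(-d,d)$ with the flat metric $(1+y\ga(x))^2dx^2+dy^2$. This is the strip of half-width $d$ around $\Gamma$; we do not need to assume that it is free of self-intersections. For $\al\in\RE$ we denote by $-\Delta^\al_{\Omega_d}$ the Laplacian with the boundary condition $\partial_n\psi+\al\psi=0$. The value $\al=\infty$ stands for the Dirichlet condition.

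It is convenient to work with a larger class of operators on the straight strip $\Omega':=\RE\times(-1,1)$, with coordinates $(s,u)$. Let $T$ be an open interval. Let $a(t,s,u)>0$, $V(t,s,u)$ and $b_\pm(t,s)$ be real functions, smooth for $t\in T$, $s\in\RE$, $|u|\leqslant1$, and $2\pi$-periodic in $s$. We denote by $K_t$ the self-adjoint operator in $L^2(\Omega')$ associated with the form
\begin{equation}\label{form}
\int_{\Omega'}\big(a|\partial_s\psi|^2+|\partial_u\psi|^2+V|\psi|^2\big)ds\,du+\sum_\pm\int_\RE b_\pm|\psi(s,\pm1)|^2ds\,.
\end{equation}
The form domain is either $H^1(\Omega')$ for all $t$ (Robin case) or $H^1_0(\Omega')$ for all $t$ (Dirichlet case). We call the family $K_t$ \emph{monotone} if $\partial_ta\geqslant0$ everywhere and if for each $t$ there is $s_0$ such that $\partial_ta(t,s_0,u)>0$ for all $|u|\leqslant1$.

The next proposition is the usual straightening transformation, compare \cite[Proposition 1]{CF10}.

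\begin{proposition}\label{prop}
Let $g(t,s,u)>0$ be smooth and $2\pi$-periodic in $s$. Consider the Laplacian of the metric $g^2ds^2+du^2$ on $\Omega'$, with Dirichlet conditions or with a Robin constant $\al_t$ smooth in $t$. It is unitarily equivalent to an operator $K_t$ with $a=g^{-2}$.
\end{proposition}

\begin{proof}
Put $h=\frac12\log g$. The unitary map $\varphi\mapsto\psi=g^{1/2}\varphi$ turns the form of the Laplacian into
\[
\int_{\Omega'}\big(a|\psi_s-h_s\psi|^2+|\psi_u-h_u\psi|^2\big)ds\,du+\al_t\sum_\pm\int_\RE|\psi(s,\pm1)|^2ds\,,
\]
without the last term in the Dirichlet case. Integrating the cross terms by parts gives \eqref{form} with $V=ah_s^2+(ah_s)_s+h_u^2+h_{uu}$ and $b_\pm=\al_t\mp h_u|_{u=\pm1}$.
\end{proof}

In $\Omega_d$ we put $x=Ls/2\pi$, $y=ud$ and divide all lengths by $d$. This gives a metric of the above kind, with Robin constant $\al d$ and
\[
g=\frac L{2\pi}\Big(\frac1d+u\,\ga\Big(\frac{Ls}{2\pi}\Big)\Big)\,.
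\]
Since $\partial_dg<0$, the operators $-d^2\Delta^\al_{\Omega_d}$ are unitarily equivalent to a monotone family with parameter $t=d\in(0,d_*)$.

\section{Main result}\label{sec:main}

We first recall the Floquet decomposition, see \cite{Kuc16}. Put $D=-\ii\partial_s$. For $k\in\RE$ let $q=q_{t,k}$ be the form obtained from \eqref{form} by taking $\psi$ to be $2\pi$-periodic, replacing $\partial_s$ with $\partial_s+\ii k$ and integrating over one period with the measure $ds/2\pi$. The associated operator $K_t(k)$ has eigenvalues $\la_1(k,t)\leqslant\la_2(k,t)\leqslant\dots$, which are $1$-periodic in $k$. The spectrum of $K_t$ is the union of the bands $[\min_k\la_N,\max_k\la_N]$. In particular it has finitely many gaps if and only if it contains a half-line.

\begin{theorem}\label{th1}
Let $\ga\in C^\infty(\RE)$ be periodic and let $\al\in\RE\cup\{\infty\}$.
\begin{enumerate}
\item For every $d\in(0,d_*)$ and every $M>0$,
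\[
\dist\big(E,\spec(-\Delta^\al_{\Omega_d})\big)=\OO(E^{-M})\qquad\text{as }E\to+\infty\,.
\]
\item There is a set $\mathcal E\subset(0,d_*)$ of Hausdorff dimension zero such that, for every $d\in(0,d_*)\setminus\mathcal E$, the spectrum of $-\Delta^\al_{\Omega_d}$ has finitely many gaps.
\end{enumerate}
\end{theorem}

By section \ref{sec:model}, this is a particular case of the following statement.

\begin{theorem}\label{th2}
Let $K_t$, $t\in T$, be a monotone family.
\begin{enumerate}
\item For every $t\in T$ and every $M>0$ one has $\dist(E,\spec K_t)=\OO(E^{-M})$ as $E\to+\infty$.
\item There is a set $\mathcal E\subset T$ of Hausdorff dimension zero such that $\spec K_t$ contains a half-line for every $t\in T\setminus\mathcal E$. More precisely, for each such $t$ there is $\beta>0$ such that, for all large $N$,
\begin{equation}\label{overlap}
\max_k\la_N(k,t)-\min_k\la_{N+1}(k,t)\geqslant N^{-\beta}\,.
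\end{equation}
\end{enumerate}
\end{theorem}

\section{Proof of theorem \ref{th2}}\label{sec:proof}

We work near a large energy $\rho^2$, and the proof has three steps.
\begin{enumerate}
\item Up to a negligible error, $K_t(k)$ is the direct sum of three blocks: waves going to the right, waves going to the left, and a central block which behaves like a scalar operator of second order (lemmas \ref{l:barrier}, \ref{l:dec} and \ref{l:central}).
\item The right block carries at least a multiple of $\rho$ Bloch waves, and the sum of their quasimomenta is very sensitive to $t$ (lemmas \ref{l:count} and \ref{l:fast}). There is also a slow wave, whose quasimomentum is much less sensitive to $t$ (lemma \ref{l:slow}).
\item In a gap, the number of Floquet eigenvalues below the energy $\La$ does not depend on $k$. Hence an eigenvalue that crosses $\La$ upward must be compensated by one that crosses it downward. For the fast waves this confines $(\La,t)$ to curves on which $|d\La/dt|$ is larger than $\rho^{8/5}$, and for the slow wave to curves on which it is smaller. So $t$ must be extremely close to one of polynomially many points.
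\end{enumerate}

The interval $T$ is a countable union of compact intervals $T_0$ with the following property: $\partial_ta$ has a positive lower bound on $T_0\times I_0\times[-1,1]$, for some open interval $I_0\subset(0,2\pi)$. We fix such a $T_0$ and an integer $M\geqslant6$. For a large integer $\La_0$ we put
\[
\rho=\La_0^{1/2},\quad W=[\La_0-3,\La_0+3],\quad\eta=\rho^{-M},\quad\de=\eta^3,\quad\vartheta=\rho^{-1}\log\rho\,.
\]
All statements are meant for $\rho$ large enough, uniformly in $t\in T_0$, $|k|\leqslant3$ and $\La\in W$. The positive constants $c,C$ do not depend on these variables or on $\rho$. Scalar products are antilinear in the first entry.

Let $A=-\partial_u^2$ on $(-1,1)$, with Neumann conditions in the Robin case and Dirichlet conditions otherwise. Its eigenvalues are $\mu_m=(\pi m/2)^2$, with $m\geqslant0$ or $m\geqslant1$ respectively, and its normalized eigenfunctions $e_m$ are bounded by $1$. Let $\mu_n$ be an eigenvalue closest to $\La_0$, and put
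\[
Q=|A-\La_0|\,,\qquad\tau\xi=(\xi(1),\xi(-1))\,,\qquad b=\operatorname{diag}(b_+,b_-)\,.
\]
For $m\neq n$ we have $|\mu_m-\La_0|\geqslant c|m-n|(m+n)\geqslant c\rho$, and so $\sum_{m\neq n}|\mu_m-\La_0|^{-1}\leqslant C\vartheta$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{trace}
|\tau\xi|^2\leqslant C\,(X^{-1}+\vartheta)\,\ip{\xi}{(Q+X)\xi}\qquad\text{for all }X\geqslant1\,.
\end{equation}

We expand periodic functions as $\psi=\sum_je^{\ii js}\psi_j(u)$, and we say that $\psi$ is \emph{supported} in $I\subset\ZZ$ if $\psi_j=0$ for $j\notin I$. Put
\[
|\xi|_j^2=\ip{\xi}{(Q+1+j^2)\xi}\,,\qquad\tn\psi^2=\sum_j|\psi_j|_j^2\,.
\]
The form $p:=q-\La$ can be written as
\[
p[\varphi,\psi]=\sum_j\ip{\varphi_j}{(A-\La_0)\psi_j}+\sum_{j,j'}w_{jj'}[\varphi_j,\psi_{j'}]\,,
\]
where $w_{jj'}[\xi,\xi']$ is the Fourier coefficient of order $j-j'$ of the function
\[
s\mapsto(j+k)(j'+k)\ip{\xi}{a\xi'}+\ip{\xi}{(V+\La_0-\La)\xi'}+\ip{\tau\xi}{b\tau\xi'}\,.
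\]
By smoothness and \eqref{trace}, for every $R$,
\begin{equation}\label{decay}
|w_{jj'}[\xi,\xi']|\leqslant C_R(1+|j-j'|)^{-R}\,|\xi|_j\,|\xi'|_{j'}\,.
\end{equation}

We now choose a longitudinal frequency $J$ which no transverse mode can have at energy $\La_0$:
\[
J=\lfloor\rho^{1/5}\rfloor\quad\text{if }|\La_0-\mu_n|\leqslant\rho^{3/10},\qquad J=\lfloor\rho^{1/10}\rfloor\quad\text{otherwise}.
\]
The \emph{right}, \emph{central} and \emph{left} blocks consist of the functions supported in $\{j>J\}$, $\{|j|\leqslant J\}$ and $\{j<-J\}$. The restrictions of $q$ to them define operators $K_+$, $K_c$ and $K_-$. Let $q^0$ be the form of $K^0=K_+\oplus K_c\oplus K_-$. For $0\leqslant\theta\leqslant1$ put $q^\theta=(1-\theta)q^0+\theta q$ and $p^\theta=q^\theta-\La$, and let $K^\theta$ be the operator of $q^\theta$. Thus $p^\theta$ is obtained from $p$ by multiplying $w_{jj'}$ by $\theta$ whenever $j$ and $j'$ belong to different blocks.

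We have $q^\theta[\psi]\geqslant c\|\psi\|_{H^1}^2-C\|\psi\|^2$. Therefore $K^\theta$ has at most $C\rho^2$ eigenvalues below $\La_0+4$, and an eigenfunction with eigenvalue in $W$ satisfies
\begin{equation}\label{apriori}
\|\psi\|_{H^1}+\tn\psi\leqslant C\rho\|\psi\|\,,\qquad\|\tau\psi\|^2\leqslant C\|\psi\|\|\psi\|_{H^1}\leqslant C\rho\|\psi\|^2\,.
\end{equation}

We shall use first order perturbation theory \cite[Chapters II and VII]{Kat80} as follows. Suppose that the parameters of one of these forms depend smoothly on a real variable $h$. Then the ordered eigenvalues are locally Lipschitz in $h$. Those which issue from an eigenvalue $\la$ at $h=0$ are equal to $\la+h\la'+\OO(h^2)$, where $\la'$ runs over the eigenvalues of the $h$-derivative of the form, restricted to the eigenspace. In particular the right derivative of an ordered eigenvalue is the value of the derivative of the form on some normalized eigenfunction.

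Call a mode $m$ \emph{open} if $\mu_m<\La_0-\rho^{3/10}$. There are at least $c\rho$ open modes. Let $S$ be the function of $A$ equal to $-1$ on the open modes and to $1$ on the others.

\begin{lemma}\label{l:barrier}
Let $Z_1=\{J/4\leqslant|j|\leqslant4J\}$ and $Z_2=\{|j|\geqslant C_1\rho\}$, with $C_1$ a large constant. Then
\begin{equation}\label{coerc}
\Re p^\theta[Sf,f]\geqslant c\tn f^2\qquad\text{for $f$ supported in }Z_1\,.
\end{equation}
Moreover, let $I$ be a subset of $Z_1$ or of $Z_2$, and suppose that $p^\theta[\varphi,\psi]=0$ for all $\varphi$ supported in $I$. Then
\[
\sum_{\dist(j,\ZZ\setminus I)\geqslant J/5}|\psi_j|_j^2=\negl\tn\psi^2\,.
\]
\end{lemma}

\begin{proof}
Write $f=f^++f^-$ with $Sf^\pm=\pm f^\pm$. Since $p^\theta$ is symmetric, the left hand side of \eqref{coerc} is $p^\theta[f^+]-p^\theta[f^-]$. By the choice of $J$, we have $A-\La_0\geqslant Q-o(J^2)$ on the modes which are not open, while $A-\La_0=-Q$ and $J^2\leqslant o(1)Q$ on the open ones. The term of $p^\theta[f^\pm]$ containing $a$ lies between $cJ^2\|f^\pm\|^2$ and $CJ^2\|f^\pm\|^2$. The remaining terms are $o(1)\tn{f^\pm}^2$, by \eqref{trace} with $X=J^2$. This proves \eqref{coerc}. For $f$ supported in $Z_2$ the same inequality holds with $S$ replaced by the identity, because $p^\theta[f]\geqslant c\|f\|^2_{H^1}-C\rho^2\|f\|^2$. We make this replacement below if $I\subset Z_2$.

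Fix an integer $R\geqslant1$ and consider the Fourier multipliers
\[
x_j=\min\{\dist(j,\ZZ\setminus I),J\}\,,\qquad\omega_j=x_j^R\,.
\]
Since $p^\theta[S\omega^2\psi,\psi]=0$,
\begin{align*}
c\tn{\omega\psi}^2&\leqslant\Re\big(p^\theta[S\omega\psi,\omega\psi]-p^\theta[S\omega^2\psi,\psi]\big)\\
&\leqslant\sum_{j,j'}|\omega_{j'}-\omega_j|\,\big|w_{jj'}[S\omega_j\psi_j,\psi_{j'}]\big|\,.
\end{align*}
We have $|\omega_{j'}-\omega_j|\leqslant C(1+|j-j'|)^R(1+x_{j'})^{R-1}$. So \eqref{decay}, with exponent $R+2$, gives
\[
\tn{\omega\psi}\leqslant C\tn{(1+x)^{R-1}\psi}\leqslant\tfrac12\tn{\omega\psi}+C'\tn\psi\,,
\]
with constants depending on $R$. In the sum to be estimated $\omega_j\geqslant(J/5)^R$, and $R$ is arbitrary.
\end{proof}

Let $\la_N^\theta$ be the ordered eigenvalues of $K^\theta$, so that $\la_N^1=\la_N$.

\begin{lemma}\label{l:dec}
A normalized eigenfunction $\psi$ of $K^\theta$ with eigenvalue in $W$ satisfies
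\begin{gather}
|(q-q^0)[\varphi,\psi]|\leqslant\negl\,\|(1+Q)^{1/2}\varphi\|\qquad\text{for all }\varphi\,,\label{resid}\\
\|D\psi\|^2\leqslant C\rho\,\||D|^{1/2}\psi\|^2+\negl\,.\label{tail}
\end{gather}
Moreover, if $|\la-\La_0|\leqslant2$ and one of the numbers $\la_N$, $\la^0_N$ is at most $\la$, then the other is smaller than $\la+\de$.
\end{lemma}

\begin{proof}
The number $(q-q^0)[\varphi,\psi]$ is the sum of $w_{jj'}[\varphi_j,\psi_{j'}]$ over the pairs $j,j'$ in different blocks. For such a pair $|j|\leqslant J+|j-j'|$, and hence $|\varphi_j|_j\leqslant CJ|j-j'|\,\|(1+Q)^{1/2}\varphi_j\|$. If $J/2\leqslant|j'|\leqslant2J$, then $|\psi_{j'}|_{j'}=\negl$ by lemma \ref{l:barrier} with $I=Z_1$. Otherwise $|j-j'|\geqslant J/2$. Now \eqref{resid} follows from \eqref{decay} and \eqref{apriori}. Lemma \ref{l:barrier} with $I=Z_2$ gives \eqref{tail}. Finally, \eqref{resid} with $\varphi=\psi$ shows that $d\la_N^\theta/d\theta=\negl$ as long as $\la_N^\theta\in W$, which implies the last claim.
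\end{proof}

Put $\dot q=\partial_tq$ and $v=v_k=\partial_kq$, so that $v[\psi]=2\Re\ip{\psi}{a(D+k)\psi}$. The commutator $[|D|^{1/2},a]$ is bounded, since $\big||j|^{1/2}-|j'|^{1/2}\big|\leqslant|j-j'|$. On the right block $\|\psi\|\leqslant J^{-1/2}\||D|^{1/2}\psi\|$, and therefore
\begin{equation}\label{velocity}
cJ\|\psi\|^2\leqslant c\||D|^{1/2}\psi\|^2\leqslant v[\psi]\leqslant C\||D|^{1/2}\psi\|^2\,.
\end{equation}
On the left block the same holds for $-v$. By \eqref{apriori} and \eqref{tail}, the normalized eigenfunctions with eigenvalue in $W$ satisfy
\begin{equation}\label{slopes}
\begin{aligned}
&|v[\psi]|\leqslant C\rho\,,&&|\dot q[\psi]|\leqslant C\rho\,|v[\psi]|&&\text{for }K_\pm\,,\\
&|v[\psi]|\leqslant CJ\,,&&|\dot q[\psi]|\leqslant C\rho&&\text{for }K_c\,.
\end{aligned}
\end{equation}

By \eqref{velocity} the ordered eigenvalues $\la_i^+(k,t)$ of $K_+$ increase in $k$ with slope at least $cJ$. By complex conjugation, those of $K_-$ are $\la_i^+(-k,t)$. If the equation $\la_i^+(k,t)=\La$ has a solution $k\in(-3,3)$, we denote it by $k_i(\La,t)$ and call it a \emph{crossing point}. The crossing points are continuous in $(\La,t)$ and non-increasing in $i$.

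\begin{lemma}\label{l:count}
There are at least $c\rho$ indices $i$ such that $k_i(\La,t)\in[0,2]$.
\end{lemma}

\begin{proof}
The set of $k\in[0,1]$ for which $K_+(k+1)$ has an eigenvalue within $\rho^{-3}$ of $\La$ has measure at most $C\rho^{-1}$. Fix $k\in[0,1]$ outside it. Multiplication by $e^{\ii s}$ identifies $K_+(k+1)$ with the restriction of $q_{t,k}$ to the space $\mathcal H'$ of the functions supported in $\{j>J+1\}$.

Let $\xi$ be a combination of open modes. By the choice of $k$ there is a unique $f\in e^{\ii(J+1)s}\xi+\mathcal H'$ such that $p[\varphi,f]=0$ for all $\varphi\in\mathcal H'$, and $\tn f\leqslant\rho^C\|\xi\|$. Lemma \ref{l:barrier}, with $I=\{J+2,\dots,4J\}$, gives $|f_j|_j=\negl\|\xi\|$ for $2J\leqslant j\leqslant3J$. Let $f^\circ$ be the part of $f$ supported in $\{j\leqslant2J\}$. By \eqref{decay} we get $p[Sf^\circ,f-f^\circ]=\negl\|\xi\|^2$. On the other hand $S\xi=-\xi$, so that $Sf^\circ+f\in\mathcal H'$ and $p[Sf^\circ,f]=-p[f]$. From \eqref{coerc} we obtain
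\[
-p[f]=\Re p[Sf^\circ,f^\circ]+\negl\|\xi\|^2\geqslant c\|\xi\|^2\,.
\]
Thus the functions $f$ form a space of dimension at least $c\rho$, which is $p$-orthogonal to $\mathcal H'$ and on which $p$ is negative definite. Hence $K_+(k)$ has at least $c\rho$ more eigenvalues below $\La$ than $K_+(k+1)$.
\end{proof}

The next lemma is the only place where monotonicity is used. It needs no asymptotic description of the individual waves.

\begin{lemma}\label{l:fast}
Fix $c_1\in(0,1)$, and put $r=\lfloor c_1\rho\rfloor$ and $F_i=k_{i+1}+\dots+k_{i+r}$. Consider a segment $t\mapsto(\La(t),t)$ in $W\times T_0$ with slope $|\La'|\leqslant\rho^{8/5}$. Suppose that at each of its points $k_{i+1},\dots,k_{i+r}$ exist and differ from each other by at most $2/3$. Then the right derivative of $F_i(\La(t),t)$ is at most $-1$.
\end{lemma}

\begin{proof}
Fix a point of the segment. Below, $l$ and $l'$ run over $i+1,\dots,i+r$. By first order perturbation theory, the right derivatives of the crossing points located at a given $k$ are the eigenvalues of the form $\La'\|\cdot\|^2-\dot q$ with respect to the positive form $v_k$ on $\ker(K_+(k)-\La)$. So there are eigenfunctions $\psi_l\in\ker(K_+(k_l)-\La)$, those with the same $k_l$ being $v_{k_l}$-orthonormal, such that
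\begin{equation}\label{Fder}
\frac{dF_i}{dt}=\La'\sum_l\|\psi_l\|^2-\sum_l\dot q_{t,k_l}[\psi_l]\,.
\end{equation}
The eigenvalue equations give $(q_{t,k_l}-q_{t,k_{l'}})[\psi_{l'},\psi_l]=0$. If $k_l\neq k_{l'}$ we divide by $k_l-k_{l'}$. Together with the normalization this gives, for all $l,l'$,
\begin{equation}\label{orth}
\ip{\psi_{l'}}{a(D+k_l)\psi_l}+\ip{(D+k_{l'})\psi_{l'}}{a\psi_l}=\de_{ll'}\,,
\end{equation}
where $\de_{ll'}$ is the Kronecker symbol. By \eqref{velocity}, $\||D|^{1/2}\psi_l\|\leqslant C$.

\emph{Localization.} For $\rho^{1/2}\leqslant x\leqslant\rho$ let $P_x$ be the projection onto $\{|j|\leqslant x\}$ and $\Pi_x$ the spectral projection of $Q$ onto $[0,x^2]$. In $L^2(-1,1)$ the latter has rank at most $Cx^2/\rho$. We claim that
\begin{equation}\label{local}
\|(1-\Pi_xP_x)\psi_l\|^2\leqslant C/x\,.
\end{equation}
Clearly $\|(1-P_x)\psi_l\|^2\leqslant C/x$. Put $f=(1-\Pi_x)P_x\psi_l$ and test the eigenvalue equation with $\varphi=(A-\La_0)^{-1}f$. We get
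\[
\|f\|^2\leqslant|\ip{(D+k_l)\varphi}{a(D+k_l)\psi_l}|+C\|\varphi\|+C\|\tau\varphi\|\|\tau\psi_l\|\,.
\]
Here $\|\varphi\|\leqslant x^{-2}\|f\|$. Multiplication by $a$ is bounded in the norm $\|(1+|D|)^{1/2}\cdot\|$, so the first two terms are at most $Cx^{3/2}\|\varphi\|\leqslant Cx^{-1/2}\|f\|$. By \eqref{trace} with $X=x^2$ we have $\|\tau\varphi\|^2\leqslant C\vartheta x^{-2}\|f\|^2$, and $\|\tau\psi_l\|^2\leqslant C\rho$ by \eqref{apriori}. The last term is then at most $C(\log\rho)^{1/2}x^{-1}\|f\|$, and \eqref{local} follows.

\emph{The first sum in \eqref{Fder}.} For $z\in\CO^r$ put $\Psi z=\sum z_l\psi_l$ and $\tilde z=(k_lz_l)_l$, and let $X$ be the norm of the operator $|D|^{1/2}\Psi$. By \eqref{orth} and \eqref{velocity},
\[
|z|^2=v_0[\Psi z]+2\Re\ip{\Psi z}{a\Psi\tilde z}\geqslant c\||D|^{1/2}\Psi z\|^2-CJ^{-1}X^2|z|^2\,.
\]
Hence $X\leqslant C$. Passing to the adjoint, $\sum_l|\ip{e^{\ii js}e_m}{\psi_l}|^2\leqslant C/j$ for all $j>J$ and all $m$. Together with \eqref{local} for $x=\rho^{2/3}$ this gives
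\begin{equation}\label{mass}
\sum_l\|\psi_l\|^2\leqslant C\frac{x^2}\rho\log\rho+C\frac rx\leqslant C\rho^{1/3}\log\rho\,.
\end{equation}

\emph{The second sum in \eqref{Fder}.} Put $f_l=e^{\ii k_ls}\psi_l$ and consider the flux matrix
\[
\Phi_{l'l}(s)=\ip{f_{l'}(s)}{aDf_l(s)}+\ip{aDf_{l'}(s)}{f_l(s)}\,,
\]
with scalar products in $L^2(-1,1)$. By \eqref{resid}, $f_l$ is a weak solution of $(K_t-\La)f_l=\Theta_l$, where $(1+Q)^{-1/2}\Theta_l$ has $L^2$ norm $\negl$ on each period. Test the equations for $f_l$ and $f_{l'}$ with $\chi(s)f_{l'}$ and $\chi(s)f_l$, for real $\chi\in C_0^\infty(\RE)$, and subtract. We obtain Green's formula
\[
\partial_s\Phi_{l'l}=\ii\big(\ip{f_{l'}}{\Theta_l}-\ip{\Theta_{l'}}{f_l}\big)\,.
\]
The right hand side is $\negl$ in $L^1(0,2\pi)$, so $\Phi_{l'l}$ is constant on $(0,2\pi)$ up to $\negl$. By \eqref{orth} the mean of $e^{\ii(k_{l'}-k_l)s}\Phi_{l'l}$ over $(0,2\pi)$ is $\de_{ll'}$. The mean of $e^{\ii(k_{l'}-k_l)s}$ is bounded away from zero, since $|k_l-k_{l'}|\leqslant2/3$. Therefore $\Phi(s)$ is the identity matrix up to $\negl$, for almost every $s\in(0,2\pi)$.

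Now take $x=c_2\rho$, with $c_2>0$ so small that $\Pi_x$ has rank at most $r/2$. For fixed $s$, the vectors $z$ with $\Pi_x\sum z_lf_l(s)=0$ form a space of dimension at least $r/2$. Taking the trace of $\Phi(s)$ over this space and using the Cauchy--Schwarz inequality for Hilbert--Schmidt norms, we find
\[
\frac r4\leqslant2\Big(\sum_l\|(1-\Pi_x)f_l(s)\|^2\Big)^{1/2}\Big(\sum_l\|aDf_l(s)\|^2\Big)^{1/2}.
\]
We integrate over $I_0$ and use \eqref{local}. The result is
\[
\sum_l\int_{I_0}\|Df_l(s)\|^2ds\geqslant c\,r\rho\geqslant c\rho^2\,.
\]
Recall that $\partial_ta\geqslant0$, and that $\partial_ta\geqslant c$ for $s\in I_0$. The terms of $\dot q[\psi_l]$ which contain $\partial_tV$ and $\partial_tb$ are bounded by $C\rho\|\psi_l\|^2$. So \eqref{Fder} and \eqref{mass} give
\[
\frac{dF_i}{dt}\leqslant C\rho^{8/5+1/3}\log\rho-c\rho^2\,.
\]
Since $8/5+1/3<2$, the lemma is proved.
\end{proof}

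We turn to the central block. We denote by $\NN_+(\la,k)$, $\NN_c(\la,k)$ and $\NN_-(\la,k)$ the numbers of eigenvalues smaller than $\la$ of the three blocks.

\begin{lemma}\label{l:central}
There is an integer $N_0$ such that $N_0\leqslant\NN_c(\la,k)\leqslant N_0+2J+1$ for all $\la\in W$ and $|k|\leqslant3$. Moreover, for $\La\in[\La_0,\La_0+1]$ let
\[
\mathcal Z=\{k\in[-3,3]:\ \dist(\La,\spec K_c(k))\leqslant2\de\}\,.
\]
The part of $\mathcal Z$ in any interval of length $2/3$ can be covered by two intervals of length $2\eta$.
\end{lemma}

\begin{proof}
On the orthogonal complement of $e_n$ we have $Q\geqslant c\rho$, and \eqref{trace} with $X=\rho$ gives
\begin{equation}\label{perp}
\|\xi\|^2+|\tau\xi|^2\leqslant C\vartheta\ip{\xi}{Q\xi}\qquad\text{for }\xi\perp e_n\,.
\end{equation}
Since $J^2\vartheta\to0$, in the central block $p$ is negative definite on the modes $m<n$ and positive definite on the modes $m>n$. The mode $n$ spans a space of dimension $2J+1$, so the first claim follows from the min-max principle.

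For the second claim it suffices to exclude three points $k^{(1)},k^{(2)},k^{(3)}$ of $\mathcal Z$ with mutual distances between $\eta$ and $2/3$. Suppose that they exist. Let $\psi_l$ be corresponding normalized eigenfunctions, and put $f_l=e^{\ii k^{(l)}s}\psi_l$ and $z_l=e^{2\pi\ii k^{(l)}}$. Let $U$ be the translation by $2\pi$, and $\|\cdot\|_*$ the $L^2$ norm over $0<s<6\pi$.

We need a Bernstein inequality which is uniform in the three points. Let $F=\sum_le^{\ii k^{(l)}s}F^{(l)}(s)$, where the $F^{(l)}$ are trigonometric polynomials of degree at most $J$ with values in a Hilbert space. Then
\begin{equation}\label{bern}
\|\partial_sF\|_*\leqslant CJ\|F\|_*\,.
\end{equation}
Indeed $\prod_l(U-z_l)F=0$ with $|z_l|=1$, so the norm of $F$ on the $j$-th period is at most $C(1+j^2)\|F\|_*$. Take a Schwartz function $\chi$, with Fourier transform supported in $[-1,1]$, such that $\chi\geqslant1$ on $[0,6\pi]$. The Fourier transform of $\chi F$ is supported in $[-J-4,J+4]$, and \eqref{bern} follows from Plancherel's theorem.

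Let $f=\sum c_lf_l$ with $\|f\|_*=1$. Applying $\prod_{l'\neq l}(U-z_{l'})$ we see that $|c_l|\leqslant C\eta^{-2}$. By \eqref{resid} and $\de=\eta^3$ we have, in the weak sense in $u$,
\begin{equation}\label{ceq}
(A-\La_0)f+DaDf+(V+\La_0-\La)f+\tau^*b\tau f=\Theta\,,
\end{equation}
with $\|(1+Q)^{-1/2}\Theta\|_*\leqslant C\eta$. Write $f=y(s)e_n+f^\perp$ with $f^\perp(s)\perp e_n$, and put $X=\|Q^{1/2}f^\perp\|_*$. We test \eqref{ceq} with $\sgn(A-\La_0)f^\perp(s)$ and integrate. By \eqref{perp} and \eqref{bern},
\[
X^2\leqslant C\vartheta^{1/2}X\,(J^2+\vartheta^{1/2}X)+C\eta X\,.
\]
Hence $\|f^\perp\|_*+\|\tau f^\perp\|_*\leqslant C\vartheta J^2$. By \eqref{bern}, the first two $s$-derivatives of $f^\perp$ have norm at most $C\vartheta J^4=o(1)$. Testing \eqref{ceq} with $e_n$, and using $|\La_0-\mu_n|\leqslant C\rho$, we obtain
\begin{equation}\label{hill}
-(a_ny')'+(V_n-\La_0+\mu_n)y=h\,,\qquad\|h\|_*=o(1)\,,\quad\|y\|_*=1-o(1)\,.
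\end{equation}
Here $a_n=\ip{e_n}{ae_n}\geqslant c$, and $a_n'$ and $V_n$ are real and bounded uniformly in $\rho$.

First take $f$ proportional to $f_1$. Multiplying \eqref{hill} by $\bar y$ and integrating over $(0,6\pi)$ produces no boundary terms, and shows that $\La_0-\mu_n+C_2\geqslant1$ for some constant $C_2$. Next, since the $f_l$ are linearly independent, we can choose $f$ so that $y(0)=y'(0)=0$. By \eqref{hill} the function
\[
\mathcal I=a_n|y'|^2+(\La_0-\mu_n+C_2)|y|^2
\]
satisfies $\mathcal I'\leqslant C\mathcal I+|h|^2$ and $\mathcal I(0)=0$. Gronwall's inequality gives $\|y\|_*=o(1)$, which contradicts \eqref{hill}.
\end{proof}

The last ingredient is the slow wave. Its construction is given in appendix \ref{app}.

\begin{lemma}\label{l:slow}
There is a smooth real function $\kappa(\La,t)$ on $W\times T_0$ such that
\[
\dist\big(\La,\spec K_t(\kappa)\big)\leqslant\de\,,\qquad c\rho^{-1/2}\leqslant\partial_\La\kappa\leqslant C\rho^{-1/2}\,,\qquad|\partial_t\kappa|\leqslant C\rho^{1/2}\,.
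\]
\end{lemma}

\begin{proof}[\bf Proof of theorem \ref{th2}]
Part (1) follows from lemma \ref{l:slow}, since $M$ is arbitrary.

For part (2), call a point $(\La,t)\in[\La_0,\La_0+1]\times T_0$ \emph{critical} if there is $N$ such that $\la_N(k,t)\leqslant\La+\de$ and $\la_{N+1}(k,t)\geqslant\La-\de$ for all $k$. Put $\NN=\NN_++\NN_c+\NN_-$. By lemma \ref{l:dec}, at a critical point
\begin{equation}\label{balance}
\NN(\La-2\de,k)\leqslant N\leqslant\NN(\La+2\de,k)\qquad\text{for all }|k|\leqslant3\,.
\end{equation}
Divide $[\La_0,\La_0+1]\times T_0$ into at most $C\rho^{10}$ rectangles with sides at most $\rho^{-5}$. On each of them we subtract an integer from $\kappa$, so that $|\kappa|\leqslant1$. We now derive two relations which hold at a critical point $(\La,t)$.

\emph{The relation for the slow wave.} We claim that one of the ordered eigenvalues $\tilde\la(k,t)$ of $K_c$ or of $K_-$ satisfies
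\begin{equation}\label{rel1}
|H(\La,t)|\leqslant\rho^2\de\,,\qquad\text{where }H(\La,t):=\tilde\la(\kappa(\La,t),t)-\La\,.
\end{equation}
Suppose not. Then, by \eqref{slopes}, $\NN_c+\NN_-$ has the same value $N'$ at $(\La-2\de,\kappa-\de)$ and at $(\La+2\de,\kappa+\de)$. By lemmas \ref{l:slow} and \ref{l:dec}, $K^0(\kappa)$ has an eigenvalue within $2\de$ of $\La$, which must be some $\la_i^+(\kappa)$. Since its slope is at least $cJ$, we have $\la_i^+(\kappa-\de)<\La-2\de$ and $\la_i^+(\kappa+\de)>\La+2\de$. Then \eqref{balance} gives $i+N'\leqslant N\leqslant i-1+N'$, which is absurd.

\emph{The relation for the fast waves.} By lemma \ref{l:count}, some interval of length $1/2$ in $[0,2]$ contains $k_i$ for at least $c\rho$ indices $i$. By lemma \ref{l:central} it is a union of at most five intervals, each of which either has length at most $3\eta$, or has a closed $\de$-neighborhood disjoint from $\mathcal Z$. One of them, call it $Y$, contains $k_i$ for all $i_1\leqslant i\leqslant i_2$, with $i_2-i_1\geqslant2c_1\rho$. Here $c_1\in(0,1/4)$ is a constant, which we use to define $r$ and $F_i$ as in lemma \ref{l:fast}.

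Let $N_1$ and $N_2$ be integers such that $N_1\leqslant\NN_c(\La\pm2\de,k)\leqslant N_2$ whenever $\dist(k,Y)\leqslant\de$. For $i_1\leqslant i\leqslant i_2$ we have $\NN_+(\La-2\de,k_i-\de)\geqslant i$ and $\NN_+(\La+2\de,k_i+\de)\leqslant i-1$. So \eqref{balance} gives
\begin{align*}
\NN_-(\La-2\de,k_i-\de)&\leqslant N-N_1-i\,,\\
\NN_-(\La+2\de,k_i+\de)&\geqslant N-N_2-i+1\,.
\end{align*}
The eigenvalues of $K_-(k)$ are $\la_l^+(-k)$. Using once more the bound on the slope, we obtain
\begin{equation}\label{pair}
\begin{aligned}
\la_l^+(-k_i+2\de)>\La&\qquad\text{for }l\geqslant N-N_1-i+1\,,\\
\la_l^+(-k_i-2\de)<\La&\qquad\text{for }l\leqslant N-N_2-i+1\,.
\end{aligned}
\end{equation}
If the $\de$-neighborhood of $Y$ is disjoint from $\mathcal Z$, we can take $N_1=N_2$. Then, for $i_1\leqslant i\leqslant i_2$ and $l=N-N_1-i+1$, the point $k_l$ exists and $|k_i+k_l|\leqslant2\de$. If instead $Y$ has length at most $3\eta$, we take $N_2-N_1=2J+1$. We use the first line of \eqref{pair} with $i=i_2$ and the second with $i=i_1$. They show that $k_l$ exists and $\dist(-k_l,Y)\leqslant2\de$ for at least $i_2-i_1-2J\geqslant r$ consecutive indices $l$. In both cases there are indices $i,i'$ such that
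\begin{equation}\label{rel2}
|F_i(\La,t)+F_{i'}(\La,t)|\leqslant4r\eta\leqslant\rho\eta\,.
\end{equation}
The terms of each of the two sums lie in a subinterval of $[-5/2,5/2]$ of length $1/2+4\de$.

\emph{Transversality.} To each critical point we assign a \emph{type}, made of the block and the index of $\tilde\la$ and of the indices $i,i'$. There are at most $C\rho^6$ types. By \eqref{slopes} and lemma \ref{l:slow}, the function $H$ and the crossing points in \eqref{rel2} vary by at most $C\rho^{-3}$ over a rectangle. So on the whole rectangle $\tilde\la(\kappa,t)$ stays in $W$, the crossing points exist, and those in the same sum differ by at most $2/3$.

Let $(\La_1,t_1)$ and $(\La_2,t_2)$ be critical points of the same type in the same rectangle. We claim that
\begin{equation}\label{close}
|t_1-t_2|\leqslant\rho\eta\,.
\end{equation}
If $|\La_1-\La_2|\leqslant\rho^{8/5}|t_1-t_2|$, lemma \ref{l:fast} shows that $F_i+F_{i'}$ changes by at least $2|t_1-t_2|$ between the two points, and \eqref{close} follows from \eqref{rel2}. Otherwise we parameterize the segment joining them by $\La$. On it $|dt/d\La|\leqslant\rho^{-8/5}$, and so $c\rho^{-1/2}\leqslant d\kappa/d\La\leqslant C\rho^{-1/2}$ by lemma \ref{l:slow}. The right derivative of $H$ is
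\[
\frac{dH}{d\La}=v[\psi]\frac{d\kappa}{d\La}+\dot q[\psi]\frac{dt}{d\La}-1\,,
\]
where $\psi$ is a normalized eigenfunction of $K_-$ or of $K_c$. We estimate the sum of the first two terms by \eqref{slopes}. For $K_-$, where $v[\psi]<0$, it is at most $|v[\psi]|(-c\rho^{-1/2}+C\rho^{-3/5})\leqslant0$. For $K_c$ it is at most $CJ\rho^{-1/2}+C\rho^{-3/5}=o(1)$. Hence $dH/d\La\leqslant-1/2$, and \eqref{rel1} gives $|t_1-t_2|\leqslant|\La_1-\La_2|\leqslant4\rho^2\de$. This proves \eqref{close}.

\emph{The exceptional set.} Let $B_{M,\La_0}$ be the set of $t\in T_0$ such that $(\La,t)$ is critical for some $\La$. By \eqref{close}, for large $\La_0$ it is covered by $C\rho^{16}$ intervals of length $\rho^{1-M}$. Since $\rho^2=\La_0$, the series $\sum_{\La_0}\rho^{16+\sigma(1-M)}$ converges for $\sigma>18/(M-1)$. Therefore the set $B_M$ of the points which belong to $B_{M,\La_0}$ for infinitely many $\La_0$ has Hausdorff dimension at most $18/(M-1)$. Let $\mathcal E$ be the union, over the countably many intervals $T_0$, of the sets $\bigcap_MB_M$. It has dimension zero.

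If $t\notin\mathcal E$, there is $M$ for which no point $(\La,t)$ with $\La$ large is critical. Taking $\La=\min_k\la_{N+1}(k,t)$ and $\La_0=\lfloor\La\rfloor$, we conclude that $\max_k\la_N(k,t)>\La+\La_0^{-3M/2}$ for all large $N$. Since $\La\leqslant CN$ by the min-max principle, this gives \eqref{overlap} with $\beta=2M$.
\end{proof}

\section{Periodic chains of sharp bends}\label{sec:chain}

In this section we apply theorem \ref{th2} to the scaling of \cite{CF10}. Let now $\ga\in C_0^\infty((0,1))$, let $d\sup|\ga|<1$ and $\nu\geqslant1$. For $0<\ve<\ve_0:=\min\{1,L/2\}$ consider the waveguide with half-width $\ve^\nu d$ and curvature
\[
\ga^\ve(x)=\sum_{j\in\ZZ}\frac1\ve\,\ga\Big(\frac{x-jL}\ve\Big)\,.
\]
Let $H^\ve$ be its Laplacian, with Dirichlet conditions or with the Robin constant $\al/\ve^\nu$. As $\ve\to0$ the waveguide collapses onto a chain of edges of length $L$. A single bend was studied in \cite{CF10} for $\nu>3$. For $\nu=1$ the length of the bend is comparable with the width.

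\begin{theorem}\label{th3}
Let $\nu\geqslant1$. For every $\ve\in(0,\ve_0)$ and every $M>0$ one has $\dist(E,\spec H^\ve)=\OO(E^{-M})$ as $E\to+\infty$. For all $\ve\in(0,\ve_0)$ outside a set of Hausdorff dimension zero, the spectrum of $H^\ve$ has finitely many gaps.
\end{theorem}

\begin{proof}
Choose smooth $2\pi$-periodic functions $\chi_1>0$ and $\chi_2\geqslant0$, with $\chi_1=1$ and $\chi_2=0$ on $[0,1]$, whose integrals over a period are $2$ and $1$ respectively. Put
\[
x(s)=\int_0^s\big(\ve\chi_1+(L-2\ve)\chi_2\big)\,.
\]
Then $x(s+2\pi)=x(s)+L$, and $x(s)=\ve s$ on $[0,1]$. After dividing all lengths by $\ve^\nu d$, the Robin constant is $\al d$ and the metric is $g^2ds^2+du^2$ with
\[
g=\frac{\ve^{1-\nu}\chi_1(s)+(L-2\ve)\ve^{-\nu}\chi_2(s)}d+u\ga(s)\,,\qquad0\leqslant s\leqslant2\pi\,.
\]
We have $\partial_\ve g\leqslant0$, with strict inequality where $\chi_2>0$. By proposition \ref{prop}, the operators $\ve^{2\nu}d^2H^\ve$ are unitarily equivalent to a monotone family with $t=\ve$, and theorem \ref{th2} applies.
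\end{proof}

Let us compare this with the graph model obtained by putting at each vertex the gluing conditions found in \cite{CF10}. For decoupling conditions its spectrum consists of the points $(\pi j/L)^2$. For the scale invariant conditions
\[
c_-f(0^+)=c_+f(0^-)\,,\qquad c_+f'(0^+)=c_-f'(0^-)\,,\qquad c_+^2+c_-^2=1\,,
\]
it is the set of $E\geqslant0$ such that $|\cos(L\sqrt E)|\leqslant2|c_+c_-|$. Except when $|c_+|=|c_-|$, these models have infinitely many gaps, of length comparable with $\sqrt E$. By theorem \ref{th3}, none of the waveguides has such gaps at high energy, and almost none has any gap there.

\section{Conclusions and remarks}\label{sec:concl}

For almost every width, a periodically curved waveguide has a finite number of gaps, as a two dimensional crystal does. This number need not be bounded as the width tends to zero. In the Dirichlet case each band function, after subtraction of the transverse energy, converges to the corresponding one of $-d^2/dx^2-\ga^2/4$, see \cite{Yos98}. So the number of gaps tends to infinity whenever that operator has infinitely many. The limits of small width and of high energy cannot be exchanged.

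The constant width enters the proof through \eqref{decay}. The terms of the operator which depend on $s$ contain no derivative in $u$, so they are controlled by the longitudinal frequency alone, however large the transverse energy is. This takes the place of the adiabatic hypothesis of \cite{CF10}. The dimension enters through the spacing of the transverse eigenvalues, which is of order $\rho$. For tubes in $\RE^3$ the spacing is bounded on average, and our argument does not apply.

We expect the exceptional set in theorem \ref{th1} to be empty, because a gap requires a number of coincidences of order $\rho$ and we have used only two consequences of them. This remains open.

\appendix
\section{Proof of lemma \ref{l:slow}}\label{app}

We use an adiabatic WKB expansion on the transverse mode $m=n-1$. The point is that all the estimates are uniform in $\rho$. Put $\hbar=\rho^{-1/2}$ and $e=(\La-\mu_m)/\rho$, so that $c\leqslant e\leqslant C$. For $\zeta$ in a fixed large interval $[0,C_3]$ let $\mathcal L(s,\zeta,t)$ be the operator in $L^2(-1,1)$ with form
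\[
\rho^{-1}\big(\|\xi'\|^2-\mu_m\|\xi\|^2+\ip{\xi}{V\xi}+\ip{\tau\xi}{b\tau\xi}\big)+\zeta^2\ip{\xi}{a\xi}\,.
\]
We number its eigenvalues in the same way as those of $A$.

\emph{The eigenvalue of index $m$ is uniformly isolated.} Let $|m'-m|\leqslant1$ and $P=V+\rho\zeta^2a$. Let $\mu$ be the eigenvalue of index $m'$ of $\rho\mathcal L+\mu_m=-\partial_u^2+P$, with real eigenfunction $\xi$. The boundary term has rank at most two and $\|P\|_{C^1}\leqslant C\rho$. Hence $\mu=\mu_{m'}+\OO(\rho)$, and $\omega=(\mu-P)^{1/2}$ satisfies $\omega\geqslant c\rho$ and $\omega'/\omega=\OO(1/\rho)$. The Pr\"ufer angle, defined by $\tan\varphi=\omega\xi/\xi'$, obeys
\[
\varphi'=\omega+(\omega'/\omega)\sin\varphi\cos\varphi\,.
\]
At the endpoints $\sin\varphi=0$ in the Dirichlet case and $\cot\varphi=\OO(1/\rho)$ in the Robin case. By the oscillation theorem, $\int_{-1}^1\omega\,du=\pi m'+\OO(1/\rho)$. Denote by a bar the mean over $u$. By Taylor's formula the integral is $2(\mu-\bar P)^{1/2}+\OO(1/\rho)$, and so $\mu=\mu_{m'}+\bar P+\OO(1)$. The eigenvalue of index $m$ of $\mathcal L$ is therefore
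\[
\la(s,\zeta,t)=\zeta^2\,\bar a(t,s)+\OO(1/\rho)\,,
\]
and it is at distance at least $c$ from the other eigenvalues.

\emph{Uniform smoothness.} Put $G=(1+Q/\rho)^{1/2}$. By \eqref{trace} with $X=\rho$ we have $\rho^{-1}|\tau\xi|^2\leqslant C\vartheta\|G\xi\|^2$. Hence $G^{-1}\mathcal LG^{-1}$ and all its derivatives in $(s,\zeta,t)$ are bounded uniformly in $\rho$. For bounded $z\in\CO$, testing with $\sgn(A-\La_0)\xi$ gives
\[
\|G\xi\|\leqslant C\|G^{-1}(\mathcal L-z)\xi\|+C\|\xi\|\,.
\]
Let $z$ lie on a circle of small fixed radius around $\la$. The last inequality gives a uniform bound first for $G(\mathcal L-z)^{-1}$, then by duality for $(\mathcal L-z)^{-1}G$, and then for $G(\mathcal L-z)^{-1}G$. By the resolvent identity the same holds for all the derivatives of $G(\mathcal L-z)^{-1}G$. By contour integration, $\la$, the eigenprojection and the reduced resolvent have uniformly bounded derivatives of all orders, the last two as maps from $L^2(-1,1)$ to the form domain with the norm $\|G\cdot\|$. So does the real normalized eigenfunction $\phi$. We fix its sign by $\phi|_{u=-1}>0$, or by $\partial_u\phi|_{u=-1}>0$ in the Dirichlet case, which makes it periodic in $s$.

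We have $\partial_\zeta\la=2\zeta\ip{\phi}{a\phi}$. If $C_3$ is large enough, the equation $\la(s,\zeta,t)=e$ therefore has a unique solution $\zeta_0(s,e,t)\geqslant c$. Its derivatives are uniformly bounded, and $\partial_e\zeta_0\geqslant c$. Put $\phi_0=\phi(s,\zeta_0,t)$.

\emph{The expansion.} Fix an integer $R$ and put
\[
f=\exp\Big(\frac\ii\hbar\int_0^s\hat\zeta\Big)\hat\phi\,,\qquad\hat\zeta=\sum_{l=0}^R\hbar^l\zeta_l\,,\qquad\hat\phi=\sum_{l=0}^R\hbar^l\phi_l\,.
\]
Up to the exponential factor, $\hbar^2(K_t-\La)f$ is equal to
\[
\big[(\hat\zeta+\hbar D)\,a\,(\hat\zeta+\hbar D)+\mathcal L(s,0,t)-e\big]\hat\phi\,.
\]
We collect the explicit powers of $\hbar$, leaving $\mathcal L$ unexpanded. The term of order zero vanishes. For $1\leqslant l\leqslant R$ the term of order $l$ vanishes if
\[
(\mathcal L(s,\zeta_0,t)-e)\phi_l+2\zeta_0\zeta_l\,a\phi_0=\Xi_l\,,
\]
where $\Xi_l$ is built from $a$, from the terms of lower index and from their $s$-derivatives, and contains no derivative in $u$. We put
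\[
\zeta_l=\frac{\ip{\phi_0}{\Xi_l}}{2\zeta_0\ip{\phi_0}{a\phi_0}}
\]
and obtain $\phi_l$ by applying the reduced resolvent to $\Xi_l-2\zeta_0\zeta_la\phi_0$. By induction, $\zeta_l$ and $\phi_l$ are periodic in $s$ and have uniformly bounded derivatives in $(s,e,t)$. Each $\phi_l(s)$ lies in the domain of $\mathcal L(s,0,t)$, so $f$ satisfies the boundary conditions. Since $\zeta_0$ is real, for $0\leqslant s\leqslant2\pi$ we have
\[
c\leqslant\|f(s)\|\leqslant C\,,\qquad\|(K_t-\La)f(s)\|\leqslant C\hbar^{R-1}\,.
\]

We also have $f(s+2\pi)=e^{2\pi\ii\hat\kappa}f(s)$, where $\hat\kappa=(2\pi\hbar)^{-1}\int_0^{2\pi}\hat\zeta\,ds$ may be complex. The flux $\Phi(s)=2\Re\ip{f(s)}{aDf(s)}$ satisfies
\[
\Phi(0)\geqslant c/\hbar\,,\qquad\Phi'=-2\Im\ip{f}{(K_t-\La)f}=\OO(\hbar^{R-1})\,,
\]
and $\Phi(2\pi)=e^{-4\pi\Im\hat\kappa}\Phi(0)$. Hence $\Im\hat\kappa=\OO(\hbar^R)$. The function $e^{s\Im\hat\kappa}f$ is then a quasimode with real quasimomentum $\kappa:=\Re\hat\kappa$ and error $\OO(\hbar^{R-1})$. For $R=6M+2$ this error is smaller than $\de$. Finally
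\[
\partial_\La\kappa=\frac1{2\pi\hbar\rho}\Big(\int_0^{2\pi}\partial_e\zeta_0\,ds+\OO(\hbar)\Big)\,,\qquad\partial_t\kappa=\OO(1/\hbar)\,,
\]
which gives the required bounds. \qed

\end{document}
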